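\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Sys}{\mathcal{P}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Amb}{\mathsf{Amb}}
\newcommand{\hin}{h_{\mathsf{in}}}
\newcommand{\cls}[1]{\textsf{#1}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Diagnosability of Recursive Probabilistic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A system is diagnosable if an observer who sees only its outputs can tell whether a fault has occurred. For probabilistic systems this requirement has exact, uniform and approximate versions, whose complexity is well understood when there are finitely many states. For recursive systems whose calls and returns are visible, Bertrand, Haddad and Lefaucheux placed three of the four exact notions between \cls{EXPTIME} and \cls{EXPSPACE}. They also showed that their method cannot handle the fourth, FA-diagnosability. We prove that FA-diagnosability is decidable and that all four notions are \cls{EXPTIME}-complete. Our algorithm also computes the polynomial rate at which ambiguity vanishes. Further, we show that uniform diagnosability is \cls{EXPSPACE}-complete, and that accurate approximate diagnosability is decidable in polynomial space. The last result also decides whether two such systems have total variation distance one.
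\end{abstract}

\section{Introduction}

Diagnosability~\cite{sampath} expresses that the hidden faults of a system can be inferred from its visible behavior. For a probabilistic system, one asks that the inference succeed almost surely~\cite{tt}. An observation is \emph{ambiguous} if both a faulty run and a correct run produce it. The four \emph{exact} notions of diagnosability, FF, FA, IF and IA, require ambiguity to be negligible~\cite{bhl14}. They differ in whether they consider \textbf{F}inite or \textbf{I}nfinite observations, and \textbf{F}aulty runs or \textbf{A}ll runs. \emph{Uniform} FF-diagnosability asks for a bound on the detection delay that is independent of the history preceding the fault. \emph{Accurate approximate} (AFF) diagnosability replaces certainty by arbitrarily high statistical confidence. For finite-state systems, the first five problems are \cls{PSPACE}-complete and the last is in \cls{P}. The other approximate notions in this family are undecidable~\cite{bhl14,bhl-lata,bhl19}.

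In this paper, we study these six problems for recursive programs, modeled as probabilistic pushdown systems. Following Bertrand, Haddad and Lefaucheux~\cite{bhl16}, we assume that the observer sees when the stack is pushed or popped, but sees neither the control state nor the stack contents. They proved that FF-, IF- and IA-diagnosability are \cls{EXPTIME}-hard and in \cls{EXPSPACE}. Their procedures characterize diagnosability by an almost-sure event that does not depend on the transition probabilities, and they proved that FA-diagnosability has no characterization of this kind. To our knowledge, the complexity gap has remained open, as has the decidability of the other three problems.

\para{Our contributions.}
We decide all six problems and determine the exact complexity of five.

\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l}
\hline
Notion & Previously~\cite{bhl16} & This paper\\
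\hline
FF, IF, IA & \cls{EXPTIME}-hard, in \cls{EXPSPACE} & \cls{EXPTIME}-complete\\
FA & no procedure & \cls{EXPTIME}-complete\\
uniform FF & no procedure & \cls{EXPSPACE}-complete\\
AFF & no procedure & PosSLP-hard, in \cls{PSPACE}\\
\hline
\end{tabular}
\end{center}

Our result on FA-diagnosability is quantitative. Unless no observation is ambiguous, the expected number of ambiguous moments up to time $n$ has order $n^\alpha$ for a dyadic rational $\alpha\in[0,1]$. The system is FA-diagnosable exactly when $\alpha<1$, and we compute $\alpha$ in exponential time.

Runs with a common observation push and pop at the same moments. They can therefore be cut at the same places, which lets us describe the observer's knowledge by an exponentially large system of polynomial equations. Applying a decision procedure for the reals to this system would cost exponential space. We avoid that cost by showing that $\alpha$ depends only on which components of two matrices have spectral radius one. These components can be found by graph search, after numerical questions about the \emph{original} system have been answered.

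The uniform and non-uniform versions of FF-diagnosability coincide for finite-state systems. With recursion they differ, because a fault can occur on top of an arbitrarily deep stack. Our upper bound for the uniform version passes to infinite stacks by compactness, and our lower bound stores a tiling on the stack.

\para{Related work.}
Morvan and Pinchinat~\cite{mp} studied diagnosis of non-probabilistic pushdown systems. The decomposition of runs into steps and the associated finite Markov chain come from~\cite{lms,ekm}; see also~\cite{wgk}. Etessami and Yannakakis~\cite{ey12} separated numerical questions about a recursive model from graph questions about its product with an automaton. Our treatment of IF and IA follows that pattern, whereas FA requires transferring growth exponents to the product. Banderier and Drmota~\cite{bd} showed that positive polynomial systems have dyadic critical exponents, and Br\'azdil et al.~\cite{bkkv} proved related tail bounds for termination times. We prove the elementary version that we need.

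Chen and Kiefer~\cite{ck} decided whether two finite labeled Markov chains have total variation distance one, and this underlies the finite-state algorithm for AFF-diagnosability~\cite{bhl-lata}. We extend their criterion to the infinite alphabet of steps and combine it with linear algebra for weighted visibly pushdown automata, as in~\cite{kmoww}. Our compactness argument for uniform diagnosability is related to the analysis of probabilistic monitors by Chadha, Sistla and Viswanathan~\cite{csv}.

\section{Motivation}

We illustrate how recursion affects the different notions. The examples are not used in the proofs.

\begin{example}\label{ex:walk}
A server secretly chooses a \emph{sound} or a \emph{fragile} mode, each with probability $1/2$. In both modes, its main loop emits a letter $a$ and then calls a procedure. Until control is back in the main loop, each move pushes with probability $p\in(0,1)$ and pops otherwise. In the fragile mode, each $a$-move enters, with probability $1/2$, a faulty state that emits an alarm forever.

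No infinite observation is ambiguous, and a finite one is ambiguous exactly when it ends in $a$. So the probability of ambiguity at time $n$ tends to zero if and only if the stack height is not positive recurrent. The server is thus FA-diagnosable exactly when $p\ge 1/2$. In a finite-state system, by contrast, the values of the positive probabilities are irrelevant to exact diagnosis.
\end{example}

\begin{example}
Suppose instead that the main loop calls $X$. With probability $1/2$, $X$ returns, and otherwise it calls $Y$ once and itself twice. With probability $1/2$, $Y$ returns, and otherwise it calls itself twice. Both procedures terminate almost surely, have infinite expected running time, and are entered infinitely often. However, the expected numbers of moves made up to time $n$ in the main loop, in $X$ and in $Y$ have orders $n^{1/4}$, $n^{1/2}$ and $n$. If the $a$-move is placed in the body of $X$, the server is FA-diagnosable. If it is placed in the body of $Y$, it is not.
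\end{example}

\para{Uniform and approximate diagnosis.}
Suppose that a fault can occur at any depth of the procedure in Example~\ref{ex:walk}, with $p=1/3$, and is signaled only on return to the main loop. It is detected almost surely, but its delay has no uniform bound. A fault that merely changes $p$ from $1/3$ to $1/2$ is never detected with certainty, although it can be detected with any desired confidence.

\section{Probabilistic Pushdown Systems and Diagnosability}

\subsection{Systems}

Let $\Sigma$ be a finite alphabet, partitioned into \emph{internal} letters $a$, \emph{call} letters $c$ and \emph{return} letters $r$. A \emph{system} $\Sys$ has finite sets $Q$ of control states and $\Gamma$ of stack symbols. A \emph{configuration} is a word in $Q\Gamma^*$, with the top of the stack on the left. Its first two symbols form its \emph{head}, and $H=Q\Gamma$ is the set of heads. A move rewrites the head and emits a letter, using a rule of one of the forms
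\[
h\xrightarrow{a}h',\qquad h\xrightarrow{c}h'Z,\qquad h\xrightarrow{r}q
\qquad(h,h'\in H,\ Z\in\Gamma,\ q\in Q).
\]
Rules have positive rational probabilities $\Delta(h,a,h')$, $\Delta(h,c,h'Z)$ and $\Delta(h,r,q)$, which sum to one for each $h$. For absent rules, $\Delta$ is zero.

Each control state is \emph{correct} or \emph{faulty}, and no rule leads from a faulty state to a correct one. Heads inherit this classification. The initial configuration is a correct head $\hin$, from which the stack cannot be emptied. A \emph{run} is a finite or infinite sequence of moves, starting in $\hin$ unless stated otherwise. It is faulty if it visits a faulty state, and correct otherwise. A \emph{minimal} faulty run has no faulty proper prefix. The \emph{observation} of a run is the word it emits.

\subsection{Notions of Diagnosability}

For a random infinite run, let $O$ be its observation and $O_n$ the first $n$ letters. Let $F_n$ be the event that the state after $n$ moves is faulty, and let $F=\bigcup_nF_n$. A finite or infinite word is \emph{ambiguous} if it is the observation of a faulty run and of a correct run. We write $\Amb_n$ and $\Amb_\infty$ for the events that $O_n$ and $O$ are ambiguous.

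\begin{definition}[\cite{bhl14,bhl-lata,bhl19}]
A system is
\begin{itemize}
\item \emph{FA-diagnosable} if $\Prob(\Amb_n)\to0$, and \emph{FF-diagnosable} if $\Prob(F_n\cap\Amb_n)\to0$;
\item \emph{IA-diagnosable} if $\Prob(\Amb_\infty)=0$, and \emph{IF-diagnosable} if $\Prob(F\cap\Amb_\infty)=0$;
\item \emph{uniformly FF-diagnosable} if $\Prob(\Amb_{|\sigma|+n}\mid\text{the run starts with }\sigma)\to0$ uniformly over all minimal faulty runs $\sigma$;
\item \emph{AFF-diagnosable} if $\Prob\big(F_n\cap\{\Prob(F_n\mid O_n)<1-\varepsilon\}\big)\to0$ for every $\varepsilon>0$.
\end{itemize}
\end{definition}

Uniform FF-diagnosability is the A-diagnosability of Thorsley and Teneketzis~\cite{tt}.

\begin{remark}
The model of~\cite{bhl16} has a fault event and silent internal moves, with no infinite silent run. It reduces to ours in polynomial time: record the fault in the control state, and merge each silent sequence with the next visible move. This preserves all six notions, since ambiguity and posterior probabilities are evaluated just after visible moves. For the uniform notion, note also that a run ending in the fault event has boundedly many extensions to the next visible move, and their conditional probabilities are bounded below.
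\end{remark}

\subsection{Steps}

The \emph{exit words} are generated by the unambiguous grammar $u::=r\mid au\mid cuu$. For an exit word $u$, let $E(u)(h,q)$ be the probability that configuration $h$ emits $u$ and reaches state $q$ with an empty stack. Then
\begin{equation}\label{eq:exit}
\begin{aligned}
E(r)(h,q)&=\Delta(h,r,q),\\
E(au)(h,q)&=\textstyle\sum_{h'}\Delta(h,a,h')\,E(u)(h',q),\\
E(cuu')(h,q)&=\textstyle\sum_{h',Z,q'}\Delta(h,c,h'Z)\,E(u)(h',q')\,E(u')(q'Z,q).
\end{aligned}
\end{equation}

A \emph{step} is an internal letter, a call letter, or a word $cu$ with $u$ an exit word. Let $\Theta$ be the countable set of steps. Every finite or infinite word without unmatched returns factors uniquely into steps, the lone call letters being its unmatched calls. We identify such words with elements of $\Theta^*$ and $\Theta^\omega$. On infinite words, this identification preserves the Borel sets.

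For $w\in\Theta^*$, let $M(w)(h,h')$ be the probability that configuration $h$ emits $w$ and then has head $h'$. On single steps,
\begin{equation}\label{eq:step}
\begin{gathered}
M(a)(h,h')=\Delta(h,a,h'),\qquad M(c)(h,h')=\textstyle\sum_Z\Delta(h,c,h'Z),\\
M(cu)(h,qZ)=\textstyle\sum_{h'}\Delta(h,c,h'Z)\,E(u)(h',q).
\end{gathered}
\end{equation}
A step never reads below the head at which it starts, so $M(ww')=M(w)M(w')$. Throughout, $|w|$ counts letters, not steps.

For $U\subseteq H$, put $U\cdot w=\{h'\mid M(w)(h,h')>0\text{ for some }h\in U\}$, and let $U(w)=\{\hin\}\cdot w$. Thus $w$ is ambiguous exactly when $U(w)$ contains a correct head and a faulty head.

The \emph{type} $\tau(u)\subseteq H\times Q$ of an exit word is the support of $E(u)$. By~\eqref{eq:exit}, the types of $au$ and $cuu'$ are determined by the first letter and the types of the constituent exit words. By~\eqref{eq:step}, the support of $M(cu)$ is determined by $c$ and $\tau(u)$. Hence all types that occur, and all supports of matrices $M(\theta)$ with $\theta\in\Theta$, can be listed in exponential time by saturation.

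\section{Decision Procedures for Diagnosability}

We first collect facts about nonnegative matrices and power series. We then treat exact, uniform and approximate diagnosability in turn.

\subsection{Positive Systems of Equations}

The \emph{components} of a nonnegative square matrix $N$ are the strongly connected components of the graph of its positive entries. We write $N_C$ for the block of a component $C$, and $\rho$ for spectral radius. By the Perron--Frobenius theorem, $N_C$ has positive left and right eigenvectors for $\rho(N_C)$; this also holds for a $1\times1$ zero block. We call $C$ \emph{critical} if $\rho(N_C)=1$. The notation $g_1\asymp g_2$ means that $g_1/g_2$ eventually lies between two positive constants, as $z\uparrow1$ or as $n\to\infty$.

A \emph{positive system} is a finite vector $x(z)$ of nonzero power series with nonnegative coefficients and with $\mu=x(1)$ finite, together with an identity $x(z)=zf(x(z))$. Here $f$ is a vector of polynomials of degree at most two with nonnegative rational coefficients. Let $J=f'(\mu)$ be the Jacobian matrix. Since $\mu>0$, its graph has an edge from $v$ to $v'$ exactly when $x_{v'}$ occurs in $f_v$. For components $S$ of $J$, define inductively
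\begin{align*}
b(S)&=\min\big(\{1\}\cup\{\beta(S')\mid S'\ne S\text{ and some edge leads from }S\text{ to }S'\}\big),\\
\beta(S)&=\begin{cases}b(S)/2&\text{if $S$ is critical,}\\ b(S)&\text{otherwise.}\end{cases}
\end{align*}
We put $\beta(v)=\beta(S)$ for $v\in S$.

\begin{lemma}\label{lem:positive}
The following hold for every positive system.
\begin{enumerate}
\item $\rho(J)\le1$, and $\mu_v-x_v(z)\asymp(1-z)^{\beta(v)}$ for every $v$.
\item $\mu$ is the only $y\ge0$ such that $y=f(y)$ and, for each component $S$ of $J$, some vector $\mathbf r>0$ satisfies $f'(y)_S\,\mathbf r\le\mathbf r$.
\end{enumerate}
\end{lemma}

Statements of this kind are known~\cite{bd,ey09,wk}. Appendix~\ref{app:positive} gives a direct proof.

For the system $\Sys$, let $x_{h,q}(z)=\sum_uE(u)(h,q)z^{|u|}$, summed over exit words. The series that vanish can be found in polynomial time, and we discard them. By~\eqref{eq:exit}, the others form a positive system with
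\begin{equation}\label{eq:f}
f_{h,q}(x)=\sum_r\Delta(h,r,q)+\sum_{a,h'}\Delta(h,a,h')x_{h',q}
+\sum_{c,h',Z,q'}\Delta(h,c,h'Z)x_{h',q'}x_{q'Z,q}.
\end{equation}
From now on, $\mu$ and $J$ refer to this system. The probability that configuration $h$ never empties its stack is $\nu(h)=1-\sum_q\mu_{h,q}$. By~\eqref{eq:step}, the entries of $A=\sum_{\theta\in\Theta}M(\theta)$ are affine functions of $\mu$.

Lemma~\ref{lem:positive}(2) defines $\mu$ by an existential formula over the reals of polynomial size. A component $C$ of $N$ is critical exactly when $N_C\mathbf r=\mathbf r$ for some $\mathbf r>0$. As the existential theory of the reals is in \cls{PSPACE}~\cite{canny}, we obtain the following.

\begin{proposition}\label{prop:numeric}
Every existential first-order property of $\mu$ over the reals can be tested in polynomial space. In particular, one can find in polynomial space the heads with $\nu(h)>0$ and the critical components of $J$ and of $A$.
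\end{proposition}

We will transfer this information to much larger matrices. A nonnegative matrix $\widetilde N$ \emph{covers} $N$, via a map $\pi$ from its indices to those of $N$, if
\[
\textstyle\sum_{j\in\pi^{-1}(v)}\widetilde N(i,j)=N(\pi(i),v)\qquad\text{for all }i,v.
\]
In that case, $\pi$ maps each component of $\widetilde N$ into a component of $N$.

\begin{lemma}\label{lem:cover}
Suppose $\widetilde N$ covers $N$ and $\pi$ maps the component $\widetilde C$ into the component $C$. Then $\rho(\widetilde N_{\widetilde C})\le\rho(N_C)$. Equality holds if and only if no edge leads from $\widetilde C$ to $\pi^{-1}(C)\setminus\widetilde C$.
\end{lemma}

\begin{proof}
Let $\mathbf r>0$ satisfy $N_C\mathbf r=\rho(N_C)\mathbf r$. For $i\in\widetilde C$, the covering identity gives $\sum_{j\in\pi^{-1}(C)}\widetilde N(i,j)\mathbf r(\pi(j))=\rho(N_C)\mathbf r(\pi(i))$. So the restriction $\tilde{\mathbf r}$ of $\mathbf r\circ\pi$ to $\widetilde C$ satisfies $\widetilde N_{\widetilde C}\tilde{\mathbf r}\le\rho(N_C)\tilde{\mathbf r}$, with equality exactly when there is no edge of the stated kind. Now multiply by a positive left eigenvector of $\widetilde N_{\widetilde C}$.\qed
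\end{proof}

Finally, we need to pass from a generating function to its coefficients.

\begin{lemma}\label{lem:transfer}
Let $G(z)=\sum_np_nz^n$ be algebraic, with $p_n\in[0,1]$ and $G(z)\asymp(1-z)^{-\alpha}$ for some $\alpha\in[0,1]$. Then $p_n=O(n^{\alpha-1})$ and $\sum_{k\le n}p_k\asymp n^\alpha$. In particular, $p_n\to0$ if and only if $\alpha<1$.
\end{lemma}

\begin{proof}
Since $G$ is algebraic and analytic in the unit disc, it extends analytically to a larger disc that is slit radially outward from finitely many points $z_0$ of the unit circle. At each such point it has a Puiseux expansion. The inequality $|G(tz_0)|\le G(t)$ for $0\le t<1$ forces the leading exponent to be at least $-\alpha$. Thus $G(z)=O(|z-z_0|^{-\alpha})$ near every $z_0$. Under these hypotheses, the transfer theorem~\cite[Theorems VI.3 and VI.5]{fs} gives $p_n=O(n^{\alpha-1})$.

For the partial sums, we have
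\[
G(z)-z^{n/2}G(\sqrt z)\ \le\ \textstyle\sum_{k\le n}p_k\ \le\ z^{-n}G(z)\qquad(0<z<1).
\]
As $G(\sqrt z)\asymp G(z)$, it suffices to take $z=1-K/n$ for a large constant $K$.\qed
\end{proof}

\subsection{Algorithm for Exact Diagnosability}

The following lemma is the core of our algorithm.

\begin{lemma}\label{lem:main}
Given $B\subseteq H\times2^H$, let $p_n$ be the probability that the head after $n$ moves, paired with $U(O_n)$, belongs to $B$. The series $G(z)=\sum_np_nz^n$ is algebraic. Either $G=0$, or $G(z)\asymp(1-z)^{-\alpha}$ for a dyadic rational $\alpha\in[0,1]$. In time exponential in the size of $\Sys$, one can decide which case holds and compute $\alpha$.
\end{lemma}

\begin{proof}[Sketch]
We split each $x_{h,q}$ according to the types of exit words. The types of the parts of an exit word determine the type of the whole, so the transpose of the new Jacobian covers the transpose of $J$. Next, we express $G$ through a matrix of steps on $H\times2^H$. The set $U$ before a step determines the set after it, so this matrix covers $A$. Lemma~\ref{lem:cover} then identifies the critical components of both large matrices, and $\alpha$ is the weight of a heaviest path through the components of the second one. The full proof is in Appendix~\ref{app:main}.\qed
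\end{proof}

\begin{theorem}\label{thm:exact}
FA-, FF-, IA- and IF-diagnosability are in \cls{EXPTIME}. Moreover, if some finite observation is ambiguous, one can compute in exponential time a dyadic rational $\alpha\in[0,1]$ such that
\[
\textstyle\sum_{k\le n}\Prob(\Amb_k)\asymp n^\alpha\qquad\text{and}\qquad\Prob(\Amb_n)=O(n^{\alpha-1}).
\]
\end{theorem}

\begin{proof}
For FA and the rates, apply Lemmas~\ref{lem:main} and~\ref{lem:transfer} to the set $B$ of pairs $(h,U)$ in which $U$ contains a correct head and a faulty head. For FF, require in addition that $h$ be faulty.

For IA and IF, consider an observation $\theta_1\theta_2\cdots\in\Theta^\omega$ and put $U_k=U(\theta_1\cdots\theta_k)$. By K\"onig's lemma, it has a correct run exactly when every $U_k$ contains a correct head. To detect faulty runs, we use the breakpoint construction~\cite{mh}. Let $V_0=\emptyset$. If $V_k\ne\emptyset$, let $V_{k+1}=V_k\cdot\theta_{k+1}$. Otherwise, let $V_{k+1}$ be the set of faulty heads in $U_{k+1}$.

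If $V_k\neq\emptyset$ for all large $k$, then K\"onig's lemma gives an infinite faulty run. Conversely, suppose that some infinite run is faulty from step $k_0$ on. If $V_k=\emptyset$ for some $k\ge k_0$, then all later sets contain the current head of that run. So there is a faulty run exactly when $V_k\neq\emptyset$ for all large $k$.

The probability that the first $k$ steps of $O$ are $\theta_1,\dots,\theta_k$, and that they end in heads $h_1,\dots,h_k$, is
\[
M(\theta_1)(\hin,h_1)\cdots M(\theta_k)(h_{k-1},h_k)\,\nu(h_k).
\]
The last factor expresses that the stack never again drops below its current height. Hence $(h_k,U_k,V_k)$ is a finite Markov chain on triples with $\nu(h_k)>0$. It takes step $\theta$ from head $h$ to head $h'$ with probability $M(\theta)(h,h')\nu(h')/\nu(h)$. Its graph can be built in exponential time from Proposition~\ref{prop:numeric} and the supports of the matrices $M(\theta)$.

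Almost surely, the chain enters a bottom component and visits all of its triples infinitely often. Also, once $U_k$ has no correct head, no later set has one. Therefore IA fails exactly when there is a reachable bottom component in which every triple $(h,U,V)$ has a correct head in $U$ and has $V\ne\emptyset$. IF fails exactly when there is such a component whose heads $h$ are faulty.\qed
\end{proof}

\subsection{Algorithm for Uniform Diagnosability}

Let $T$ be a set of control states that no rule leaves. Write $\kappa_T(h)$ for the probability that configuration $h$ never empties its stack and never visits $T$. This equals $\nu(h)$ in the system where all heads with a state in $T$ simply pop. Since~\eqref{eq:f} does not depend on the initial configuration, Lemma~\ref{lem:positive}(2) also gives an existential definition of $\kappa_T$.

\begin{theorem}\label{thm:uniform}
Uniform FF-diagnosability is in \cls{EXPSPACE}.
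\end{theorem}

\begin{proof}
The observations of finite correct runs are accepted by a nondeterministic visibly pushdown automaton of polynomial size. Such an automaton has an equivalent complete deterministic one of exponential size~\cite{am}. We take its product with $\Sys$, storing the two stacks as one. Call a product state \emph{resolved} if the automaton has rejected a prefix of the observation, which we record by a flag. Along a faulty run, the observation is ambiguous exactly when the state is unresolved. For the rest of the proof, we work in this product.

Let $L$ be the set of unresolved configurations reached by minimal faulty runs. The reachable configurations of a pushdown system are accepted by a finite automaton computable in polynomial time~\cite{ehrs}. Applying this after deleting the rules of faulty states, we obtain an automaton $\mathcal N$ for $L$ of exponential size. We remove its useless states.

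\para{Infinite stacks.}
Let $\overline L$ be the closure of $L$ in the compact space of finite and infinite words with the prefix topology. By K\"onig's lemma, its infinite members are the labels of infinite paths from initial states of $\mathcal N$. We regard them as configurations with infinite stacks.

For $\gamma\in\overline L$, let $\phi_n(\gamma)$ be the probability of being unresolved after $n$ moves. These functions decrease to a limit $\phi$. Each is continuous, as it depends only on the state and the top $n$ stack symbols. By the density of $L$ and Dini's theorem, $\Sys$ is uniformly FF-diagnosable exactly when $\phi$ vanishes on $\overline L$.

Let $T$ be the set of resolved states. For $p,q\notin T$, put $K_X(p,q)=\mu_{pX,q}$, and for a word $y=X_1\cdots X_k$ put $K_y=K_{X_1}\cdots K_{X_k}$. These matrices are substochastic. For $\gamma=pX_1X_2\cdots$, splitting runs by how many of the original stack levels they remove gives
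\[
\phi(\gamma)=\sum_{k\ge0}\sum_qK_{X_1\cdots X_k}(p,q)\,\kappa_T(qX_{k+1})+s(\gamma).
\]
Here $s(\gamma)=\inf_k\sum_qK_{X_1\cdots X_k}(p,q)$ if $\gamma$ is infinite. If $\gamma\in L$, the sum is finite and $s(\gamma)=0$, since the stack cannot be emptied. We claim that $\phi$ is nonzero somewhere on $\overline L$ exactly when one of the following holds.
\begin{enumerate}
\item[(a)] For some prefix $pyX$ of a word in $L$ and some $q$, we have $K_y(p,q)>0$ and $\kappa_T(qX)>0$.
\item[(b)] For some $pyy'\in\overline L$, with $y$ finite and $y'$ infinite, and some $q$, we have $K_y(p,q)>0$ and $s(qy')=1$.
\end{enumerate}
The only point to prove is that $s(\gamma)>0$ implies (b). Let $y_k=X_{k+1}X_{k+2}\cdots$. Then $s(\gamma)=\sum_qK_{X_1\cdots X_k}(p,q)\,s(qy_k)$, while the sum of the weights tends to $s(\gamma)>0$. So there are states $q_k$ of positive weight with $s(q_ky_k)\to1$.

Fix a path of $\mathcal N$ for $\gamma$, and let $d_k$ be its state after $X_k$. Pass to a subsequence on which $(d_k,q_k)=(d,q)$ is constant and $y_k$ converges to a word $y'$. Then $y'$ labels an infinite path from $d$. Moreover $s(qy')=1$, because $s$ is an infimum of continuous functions and hence upper semicontinuous. Any $k$ in the subsequence gives (b) with $y=X_1\cdots X_k$.

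\para{The algorithm.}
By Proposition~\ref{prop:numeric}, we can find in exponential space the support of $\kappa_T$, the supports of the matrices $K_X$, and their rows that sum to one. Condition (a) is then a reachability question on pairs $(d,q)$.

For (b), we first reach a pair $(d,q)$ in the same way. We then look for an infinite path from $(d,\{q\})$ in the following graph. There is an edge from $(d_1,Q_1)$ to $(d_2,Q_2)$ if, for some $X$, the automaton $\mathcal N$ has an $X$-transition from $d_1$ to $d_2$, all rows of $K_X$ indexed by $Q_1$ sum to one, and $Q_2$ is the union of their supports. Infinite paths correspond to the words $y'$ readable from $d$ with $s(qy')=1$. Vertices have exponential size, so Savitch's theorem lets us search for a reachable cycle in exponential space.\qed
\end{proof}

\subsection{Algorithm for Approximate Diagnosability}

For a measurable $Y\subseteq\Theta^\omega$, let $\lambda_1(Y)=\Prob(F,\ O\in Y)$ and $\lambda_2(Y)=\Prob(\lnot F,\ O\in Y)$. Put $\lambda=\lambda_1+\lambda_2$ and $g=d\lambda_1/d\lambda$, so that $g(O)=\Prob(F\mid O)$.

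Since $\Prob(F\setminus F_n)\to0$, martingale convergence gives $\Prob(F_n\mid O_n)\to g(O)$ in $L^1$. Thus AFF-diagnosability says that $\mathbf 1_F(1-g(O))=0$ almost surely, or equivalently that $\int g(1-g)\,d\lambda=0$. In other words, $\Sys$ is AFF-diagnosable exactly when $\lambda_1$ and $\lambda_2$ are mutually singular.

Define $\lambda_1^h$ and $\lambda_2^h$ in the same way, using the runs from configuration $h$ that never empty the stack. Let $\eta_i(h)$ be the total mass of $\lambda_i^h$. Then $\eta_2=\kappa_T$, where $T$ is the set of faulty states, and $\eta_1=\nu-\eta_2$. Write $[w]$ for the set of step sequences that begin with $w\in\Theta^*$, and $e_h$ for the unit row vector at $h$. As faults are permanent,
\begin{equation}\label{eq:measures}
\lambda_i^h[w]=e_hM(w)\eta_i,\qquad
\lambda_i(wY)=\textstyle\sum_hM(w)(\hin,h)\,\lambda_i^h(Y).
\end{equation}

Write $h\sim h'$ if $h,h'\in U(w)$ for some $w$. Two runs with the same observation form one run of a pushdown system with states $Q^2$ and stack alphabet $\Gamma^2$. So $\sim$ is computable in polynomial time by pushdown reachability. The next lemma extends the criterion of~\cite{ck}.

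\begin{lemma}\label{lem:singular}
The measures $\lambda_1$ and $\lambda_2$ are not mutually singular if and only if there are a head $h$ and nonnegative row vectors $\xi,\zeta\in\mathbb R^H$ such that
\begin{enumerate}
\item[(i)] $\xi(h)\eta_1(h)>0$,
\item[(ii)] $\zeta(h')>0$ implies $h\sim h'$, and
\item[(iii)] $\xi M(w)\eta_1=\zeta M(w)\eta_2$ for all $w\in\Theta^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i)--(iii). By~\eqref{eq:measures}, the nonzero measure $\xi(h)\lambda_1^h$ is bounded by $\sum_{h'}\zeta(h')\lambda_2^{h'}$. So for some $h'\sim h$, a nonzero measure $m$ lies below both $\lambda_1^h$ and $\lambda_2^{h'}$. Choose $w$ with $h,h'\in U(w)$. By~\eqref{eq:measures}, both $\lambda_1(wY)$ and $\lambda_2(wY)$ are at least a fixed positive multiple of $m(Y)$ for all $Y$. Hence $\lambda_1$ and $\lambda_2$ are not mutually singular.

Conversely, suppose that $0<g<1$ on a set of positive $\lambda$-measure. Let $W_k$ denote the first $k$ steps, and define, with respect to $\lambda$,
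\[
g_k=\Exp(g\mid W_k)=\lambda_1[W_k]/\lambda[W_k],\qquad
\varepsilon_k=\Exp\big(|g-g_k|\ \big|\ W_k\big).
\]
We have $g_k\to g$ almost surely and in $L^1$, so $\varepsilon_k\to0$ almost surely along a subsequence. Fix an observation for which both limits hold, $0<g<1$, and all $\lambda[W_k]$ are positive. For every $w\in\Theta^*$,
\begin{equation}\label{eq:merge}
\big|(1-g_k)\lambda_1[W_kw]-g_k\lambda_2[W_kw]\big|
=\Big|\int_{[W_kw]}(g-g_k)\,d\lambda\Big|\le\varepsilon_k\lambda[W_k].
\end{equation}

Let $\chi_k=e_{\hin}M(W_k)/\lambda[W_k]$. Obtain $\xi_k$ from $(1-g_k)\chi_k$ by zeroing the coordinates where $\eta_1$ vanishes. Obtain $\zeta_k$ from $g_k\chi_k$ by zeroing those where $\eta_2$ vanishes. Since $0\le M(w)\eta_i\le\eta_i$, the zeroed coordinates do not contribute, and~\eqref{eq:merge} becomes
\[
|\xi_kM(w)\eta_1-\zeta_kM(w)\eta_2|\le\varepsilon_k.
\]
Also $\xi_k\eta_1=\zeta_k\eta_2=g_k(1-g_k)$, so the vectors are bounded. Along a further subsequence they converge to vectors $\xi,\zeta$ that satisfy (iii) and $\xi\eta_1=g(1-g)>0$. The latter gives a head $h$ satisfying (i). For large $k$ in the subsequence, the supports of $\xi$ and $\zeta$ both lie in $U(W_k)$, which gives (ii).\qed
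\end{proof}

\begin{theorem}\label{thm:approx}
The complement of AFF-diagnosability reduces in polynomial time to the existential theory of the reals. In particular, AFF-diagnosability is in \cls{PSPACE}.
\end{theorem}

\begin{proof}
The vectors $\eta_1,\eta_2$ have existential definitions of polynomial size, so it remains to express (iii). We claim that it holds exactly when there are subspaces $\mathcal X\subseteq\mathbb R^{H\times Q}$ and $\mathcal Y\subseteq\mathbb R^H\times\mathbb R^H$ with the following properties.
\begin{itemize}
\item $\mathcal X$ contains every $E(r)$ and is closed under the linear and bilinear operations in~\eqref{eq:exit}.
\item $\mathcal Y$ contains $(\eta_1,\eta_2)$ and is closed under $(y_1,y_2)\mapsto(Ny_1,Ny_2)$. Here $N$ is any $M(a)$, any $M(c)$, or any matrix obtained from the formula for $M(cu)$ in~\eqref{eq:step} by substituting an element of $\mathcal X$ for $E(u)$.
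\item $\xi y_1=\zeta y_2$ for all $(y_1,y_2)\in\mathcal Y$.
\end{itemize}
Indeed, such spaces contain all $E(u)$ and all $(M(w)\eta_1,M(w)\eta_2)$, respectively, which implies (iii). Conversely, if (iii) holds, the spans of these two families have the three properties.

We quantify existentially over spanning lists for $\mathcal X$ and $\mathcal Y$, of lengths $|H||Q|$ and $2|H|$. By multilinearity, it suffices to check the properties on these lists. Each of the polynomially many membership conditions is expressed by existentially quantified coefficients.\qed
\end{proof}

\begin{corollary}
Given two systems over the same alphabet, one can decide in polynomial space whether the distributions of their infinite observations have total variation distance one.
\end{corollary}

\begin{proof}
Declare all states of one system faulty and all states of the other correct. Add an initial move that emits a fixed internal letter and enters each system with probability $1/2$. The result is AFF-diagnosable exactly when the two distributions are mutually singular.\qed
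\end{proof}

\section{Lower Bounds}

We now show that Theorems~\ref{thm:exact} and~\ref{thm:uniform} are optimal. Hardness for \cls{EXPTIME} goes back to~\cite{bhl16}, and we include a short reduction that covers all four exact notions. Recall that PosSLP asks whether an arithmetic circuit over $0,1,+,-,\times$ computes a positive integer.

\begin{theorem}\label{thm:lower}
FA-, FF-, IA- and IF-diagnosability are \cls{EXPTIME}-hard. Uniform FF-diagnosability is \cls{EXPSPACE}-hard. AFF-diagnosability is PosSLP-hard.
\end{theorem}

\begin{proof}[Sketch]
We describe the idea for the uniform notion. The system visibly pushes an arbitrary word and may then fail. A faulty run pops the word while emitting random challenges. Each challenge asserts that the factor just popped violates the encoding of a tiling of exponential width. Correct runs can reproduce exactly the false challenges. If an infinite tiling exists, the observation can therefore be kept ambiguous for arbitrarily long. Otherwise, every sufficiently long factor contains a violation, and the delay has a uniform geometric tail. The three reductions are given in full in Appendix~\ref{app:lower}.\qed
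\end{proof}

\section{Conclusions}

We have shown that six standard notions of probabilistic diagnosability remain decidable in the presence of recursion, provided that calls and returns are visible. The four exact notions are \cls{EXPTIME}-complete, and the exponent governing the decay of ambiguity is computable within the same bound. Requiring a uniform delay makes the problem \cls{EXPSPACE}-complete. For accurate approximate diagnosability we have established decidability in polynomial space, but our upper and lower bounds do not match.

\appendix

\section{Proof of Lemma~\ref{lem:positive}}\label{app:positive}

\para{Part 1.}
For $0<z<1$, put $t=1-z$, $\delta=\mu-x(z)$ and $J(z)=f'(\mu-\delta/2)$. The series are nonzero and have no constant term, so $\delta>0$. As $z\uparrow1$, we have $\delta\to0$ and $J(z)\to J$. Since $f$ has degree at most two, $f(\mu)-f(x(z))=J(z)\delta$. Therefore $\delta=J(z)\delta+tf(x(z))$.

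We argue by induction over the components. Fix $S$, and assume that the estimate holds for all other components reachable from $S$. On the rows of $S$,
\[
\delta_S=J(z)_S\,\delta_S+d,\qquad\text{where}\quad
d_v=tf_v(x(z))+\textstyle\sum_{v'\notin S}J(z)(v,v')\,\delta_{v'}>0.
\]
The inequality $J(z)_S\delta_S\le\delta_S$ gives $\rho(J(z)_S)\le1$, and hence $\rho(J_S)\le1$. Applied along paths within $S$, it also shows that all coordinates of $\delta_S$ have the same order.

Let $\mathbf l>0$ be a left eigenvector of $J_S$ for $\rho(J_S)$. By the induction hypothesis,
\begin{equation}\label{eq:balance}
(1-\rho(J_S))\,\mathbf l\,\delta_S+\mathbf l\,(J_S-J(z)_S)\,\delta_S=\mathbf l\,d\asymp t^{b(S)}.
\end{equation}
The second term on the left is a fixed nonnegative combination of products $\delta_{v'}\delta_{v''}$, where $v'\in S$ and $x_{v'}x_{v''}$ is a monomial of $f_S$.

If $S$ is not critical, that term is $o(\mathbf l\,\delta_S)$. So $\mathbf l\,\delta_S\asymp t^{b(S)}$.

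If $S$ is critical, the first term vanishes. Products with $v''\notin S$ are $o(t^{b(S)})$, since $\delta_{v''}=O(t^{b(S)})$ and $\delta_{v'}\to0$. Hence~\eqref{eq:balance} forces $f_S$ to contain a quadratic monomial with both variables in $S$, and it gives $(\mathbf l\,\delta_S)^2\asymp t^{b(S)}$. This completes the induction.

\para{Part 2.}
By Part 1, $\mu$ has the stated properties. Let $y$ be any vector that has them. The iterates of $x\mapsto zf(x)$, starting from $0$, increase coefficientwise to $x(z)$, and their values at $z=1$ are bounded by $y$. So $y\ge\mu$.

Suppose that $y\ne\mu$. Choose $S$ such that $y_S\ne\mu_S$, while $y$ and $\mu$ agree on all other components reachable from $S$. Then
\[
y_S-\mu_S=N(y_S-\mu_S),\qquad\text{where }N=f'((y+\mu)/2)_S.
\]
As $N$ has the same graph as $J_S$, it follows that $y_S>\mu_S$ and $\rho(N)=1$.

If $f_S$ has a quadratic monomial with both variables in $S$, then $f'(y)_S\ge N$ and $f'(y)_S\ne N$. Thus $\rho(f'(y)_S)>1$, contradicting the existence of $\mathbf r$. Otherwise $N=J_S$, so $S$ is critical. But Part 1 showed that a critical component has such a monomial.\qed

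\section{Proof of Lemma~\ref{lem:main}}\label{app:main}

\para{Refining the exit series.}
For each type $\tau$ that occurs and each $v\in\tau$, let
\[
\tilde x_{v,\tau}(z)=\textstyle\sum_{u:\ \tau(u)=\tau}E(u)(v)\,z^{|u|}.
\]
These series are nonzero, and $\sum_\tau\tilde x_{v,\tau}=x_v$.

We construct polynomials $\tilde f$ from~\eqref{eq:f}. In each summand of $f_v$, replace every variable by the sum of its refinements and multiply out. The letter of the rule and the types in a resulting monomial determine a type $\tau$, which contains $v$. We assign the monomial to $\tilde f_{v,\tau}$. By~\eqref{eq:exit} and the unambiguity of the grammar, $\tilde x=z\tilde f(\tilde x)$. This is a positive system, and it can be written down in exponential time. By construction, we have the polynomial identity
\[
\textstyle\sum_\tau\tilde f_{v,\tau}(y)=f_v\big((\sum_{\tau'}y_{v',\tau'})_{v'}\big).
\]
Let $\widetilde J=\tilde f'(\tilde x(1))$. Differentiating the identity with respect to $y_{v',\tau'}$ at $\tilde x(1)$ gives
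\[
\textstyle\sum_\tau\widetilde J\big((v,\tau),(v',\tau')\big)=J(v,v').
\]
So the transpose of $\widetilde J$ covers the transpose of $J$. Transposition preserves components and spectral radii, and $\rho(J)\le1$. Hence a component of $\widetilde J$ is critical exactly when it lies over a critical component of $J$ and meets the edge condition of Lemma~\ref{lem:cover} in the transposed graph. With Proposition~\ref{prop:numeric}, we can therefore compute all exponents $\beta(v,\tau)$ of the refined system in exponential time.

\para{The matrix of steps.}
Define a matrix indexed by $H\times2^H$ by
\[
\widetilde A(z)\big((h,U),(h',U')\big)=\textstyle\sum_{\theta\in\Theta:\ U\cdot\theta=U'}M(\theta)(h,h')\,z^{|\theta|}.
\]
By~\eqref{eq:step}, each entry is $z$ times an affine function of $\tilde x(z)$ with nonnegative rational coefficients. These functions are computable in exponential time. The graph of $\widetilde A(z)$ is the same for all $0<z\le1$.

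By unique factorization into steps, every row sum of $\sum_k\widetilde A(z)^k$ is at most $1/(1-z)$ for $0\le z<1$. The same holds with $\sum_\theta M(\theta)z^{|\theta|}$ in place of $\widetilde A(z)$, so $\rho(A)\le1$ by continuity. Unique factorization also gives
\begin{equation}\label{eq:resolvent}
G(z)=e_{(\hin,\{\hin\})}\,(I-\widetilde A(z))^{-1}\,\mathbf 1_B.
\end{equation}

The Jacobian $I-z\tilde f'(\tilde x)$ is invertible over the formal power series. So $\tilde x$ is a nonsingular zero of a square polynomial system over $\mathbb Q(z)$, and its coordinates are algebraic. By~\eqref{eq:resolvent}, $G$ is algebraic too.

Summing over $U'$ shows that $\widetilde A(1)$ covers $A$. As before, Proposition~\ref{prop:numeric} and Lemma~\ref{lem:cover} identify the critical components of $\widetilde A(1)$ in exponential time.

\para{The contribution of one component.}
For a component $C$ of $\widetilde A(1)$, let $\alpha(C)=0$ if $C$ is not critical. Otherwise, let
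\[
\alpha(C)=\min\big(\{1\}\cup\{\beta(v,\tau)\mid\tilde x_{v,\tau}\text{ occurs in }\widetilde A(z)_C\}\big).
\]
We claim that every entry of $(I-\widetilde A(z)_C)^{-1}$ has order $(1-z)^{-\alpha(C)}$.

If $C$ is not critical, then $\rho(\widetilde A(1)_C)<1$, and the entries have finite positive limits. If $C$ is critical, let $y$ be the $j$th column of the inverse. Since $y>0$ and $y\ge\widetilde A(z)_C\,y$, all its coordinates have the same order. Choose $\mathbf l>0$ with $\mathbf l\,\widetilde A(1)_C=\mathbf l$. Then
\[
\mathbf l\,\big(\widetilde A(1)_C-\widetilde A(z)_C\big)\,y=\mathbf l\,\big(I-\widetilde A(z)_C\big)\,y=\mathbf l_j.
\]
The difference $\widetilde A(1)_C-\widetilde A(z)_C$ is nonnegative. By Lemma~\ref{lem:positive}(1), its largest entry has order $(1-z)^{\alpha(C)}$. The claim follows.

\para{Combining the components.}
If $B$ is unreachable from $(\hin,\{\hin\})$, then $G=0$. Otherwise, group the paths counted in~\eqref{eq:resolvent} by their endpoints and by the edges on which they change components. This writes $G$ as a finite sum of positive products. Each product has one entry of $(I-\widetilde A(z)_C)^{-1}$ for every component $C$ visited, and one factor of order $1$ for every connecting edge. Consequently $G(z)\asymp(1-z)^{-\alpha}$, where
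\[
\alpha=\max\big(\alpha(C_1)+\dots+\alpha(C_m)\big).
\]
The maximum is over paths $C_1,\dots,C_m$ in the acyclic graph of components that start at the component of $(\hin,\{\hin\})$ and end at a component meeting $B$.

This number is a nonnegative dyadic rational, and $\alpha\le1$ because $G(z)\le1/(1-z)$. The graph has exponential size and its weights have at most exponentially many bits. So $\alpha$ is computable in exponential time.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\subsection{Exact Diagnosability}

Universality of nondeterministic top-down automata on finite binary trees is \cls{EXPTIME}-complete~\cite{seidl}. Fix such an automaton, with initial state $X_0$. We write trees in prefix order, using call letters for binary labels and return letters for leaf labels. Let $\#$ be a fresh call letter.

The system first emits a fixed internal letter and moves to $\mathsf{gen}\,\bot$ or to $\mathsf{chk}\,\bot$, each with probability $1/2$. Only the state $\mathsf{gen}$ is faulty. Its rules are
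\[
\mathsf{gen}\,\bot\xrightarrow{\#}\mathsf{gen}\,D\bot,\qquad
\mathsf{gen}\,D\xrightarrow{c}\mathsf{gen}\,DD,\qquad
\mathsf{gen}\,D\xrightarrow{r}\mathsf{gen}.
\]
The binary labels $c$ share probability $1/3$ equally, and the leaf labels $r$ share $2/3$. So this branch almost surely emits $\#u_1\#u_2\cdots$, where the $u_i$ are independent finite trees with a common distribution of full support.

The other branch has the rule $\mathsf{chk}\,\bot\xrightarrow{\#}\mathsf{chk}\,X_0\bot$. It also has rules $\mathsf{chk}\,X\xrightarrow{c}\mathsf{chk}\,YZ$ and $\mathsf{chk}\,X\xrightarrow{r}\mathsf{chk}$ for the transitions of the tree automaton. In addition, every head with state $\mathsf{chk}$ has a rule of probability at least $1/2$ that emits a fresh internal letter and enters a correct sink.

If the automaton is universal, then almost every observation of the faulty branch is ambiguous, as are all its nonempty prefixes. So all four notions fail. Otherwise, the faulty branch almost surely emits a rejected tree, and the correct branch almost surely emits the fresh letter. No extension of such an observation is ambiguous, so all four notions hold.

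\subsection{Uniform Diagnosability}

We reduce from the following \cls{EXPSPACE}-complete corridor tiling problem~\cite{veb}. The input consists of $b\ge2$ tiles, horizontal and vertical compatibility relations, an initial tile, a final tile, and $n\ge1$ in unary. The question is whether there is a tiling with $2^n$ columns and finitely many rows whose first row starts with the initial tile and whose last row starts with the final tile. A shortest solution repeats no row, so it has at most $b^{2^n}$ rows.

\para{Removing the initial condition.}
We decorate each tile with a digit in $\{0,\dots,b-1\}$, a carry bit, and two flags, \emph{first} and \emph{last}. The \emph{total} of a decorated tile is its digit plus its carry. We impose the following conditions.
\begin{itemize}
\item Horizontal neighbors are compatible and have equal flags. The right one has carry $1$ exactly when the left one has total $b$.
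\item A tile in the leftmost column has carry $1$. It is the initial tile if flagged first, and the final tile if flagged last.
\item A tile in the rightmost column has total less than $b$, unless it is flagged last.
\item If a tile is flagged last, its neighbor in the next row is flagged first. Otherwise the two are vertically compatible, and the digit of that neighbor is the total of the tile modulo $b$.
\end{itemize}
The digits of a row form a counter, which increases without overflow after every row not flagged last. So a decorated tiling with infinitely many rows has infinitely many rows flagged last. The rows after one of them, up to and including the next, form a solution. Conversely, a shortest solution can be decorated with a counter starting at zero and then repeated forever. Thus the instance is positive exactly when an infinite decorated tiling exists.

\para{Bad words.}
Let $\Lambda$ consist of the decorated tiles and the two bits. A \emph{cell} is a decorated tile followed by an $n$-bit column number, least significant bit first. We define $m=n+3$ kinds of \emph{bad} words.
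\begin{itemize}
\item Words of length $n+1$ that do not contain exactly one tile.
\item For each of the $n$ bit positions, pairs of cells in which the second column number differs at that position from the successor, modulo $2^n$, of the first.
\item Pairs of cells in which the first cell violates a condition on the leftmost or rightmost column, or is not rightmost and violates the horizontal condition with the second.
\item Sequences of cells in which the first and last cells have the same column number and violate the vertical condition, and exactly one cell after the first has column number zero.
\end{itemize}
The bad words of kind $i$ form an intersection $\bigcap_jL(\mathcal D_{i,j})$ of languages of polynomially many complete deterministic finite automata of polynomial size. For the last kind, we use one automaton to compare each bit position and one for the remaining conditions. Each other kind needs a single automaton.

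An infinite word over $\Lambda$ with no bad factor has a suffix that lists an infinite decorated tiling row by row. Conversely, such a listing has no bad factor. So the instance is positive exactly when some infinite word has no bad factor.

\para{The system.}
The stack alphabet is $\Lambda\cup\{\bot\}$, the call letters are $\Lambda$, and the return letters are $r_0,\dots,r_m$. At each head, all available rules have equal probability.

The system starts with stack $\bot$. Its initial state may push any $X\in\Lambda$ while emitting $X$. It may instead emit an internal letter $a$ and move either to the single faulty state or to a correct state $(i,j,d)$, where $d$ is the initial state of $\mathcal D_{i,j}$.

The faulty state pops each symbol of $\Lambda$ while emitting a uniformly random return letter. On $\bot$, it forever emits an alarm letter that no correct state emits.

A correct state $(i,j,d)$ pops $X\in\Lambda$ and computes the $X$-successor $d'$ of $d$ in $\mathcal D_{i,j}$. It may emit $r_0$ and move to $(i,j,d')$. If $d'$ is rejecting, it may instead emit $r_i$ and restart with any of the automata. On $\bot$, it emits $a$ forever.

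\para{Correctness.}
In a faulty run, the letters $r_1,\dots,r_m$ end successive segments of the popped word. The observation determines the pushed word. So, before the alarm, a correct run with the same observation exists exactly when every segment ended by a letter $r_i$ is rejected by some $\mathcal D_{i,j}$. Equivalently, no segment ended by $r_i$ is bad of kind $i$.

Suppose that some infinite word has no bad factor. For each $k$, consider the minimal faulty run that pushes the reverse of its prefix of length $k$. The observation then stays ambiguous for $k$ more moves with probability one. So the system is not uniformly FF-diagnosable.

Otherwise, K\"onig's lemma gives an $N$ such that every word of length $N$ has a bad factor. Consider any block of $N+1$ pops by the faulty state, and a bad factor, of kind $i$, among its last $N$ symbols. With probability at least $\varepsilon=(m+1)^{-(N+1)}$, independently of earlier blocks, this factor becomes a segment ended by $r_i$. Reaching $\bot$ ends the ambiguity one move later. Hence, after every minimal faulty run, the probability of ambiguity $k(N+1)+1$ moves later is at most $(1-\varepsilon)^k$. The system is uniformly FF-diagnosable.

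\subsection{Approximate Diagnosability}

Deciding whether a probabilistic pushdown automaton empties its stack almost surely is PosSLP-hard~\cite{ey09}. Given such an automaton, label each rule by its own letter of the appropriate kind. Our system first chooses, with equal probabilities and without revealing the choice, between a faulty copy and a correct copy. It runs the chosen copy above a new bottom symbol. On reaching that symbol, the two copies emit different letters forever.

If the automaton terminates almost surely, then $\lambda_1$ and $\lambda_2$ are mutually singular. Otherwise they agree on the set of nonterminating observations, which has positive measure. So the system is AFF-diagnosable exactly when the automaton terminates almost surely.\qed

\end{document}
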